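# Near-maximal molecular entanglement from the circular Unruh effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** The circular Unruh effect can drive two corotating two-level systems into an entangled steady state. In the known scheme, the leading-order concurrence is below $1/3$ and the relaxation rate is suppressed by the square of the orbital speed $v$. We show that both limitations can be removed in free space, without a cavity or a driving field, by placing the transition dipoles in the orbital plane. The rotation then pumps every initial state into a single entangled state that is dark at dipole order. For weakly coupled molecules with slightly elliptical dipoles, the concurrence reaches $1-O(v)$ and the relaxation is faster by a factor of order $1/v$. For two identical polar molecules with linear dipoles, the dark state is a symmetry-protected Bell state, and the concurrence is $1-O(v^2)$ at fixed dipole–dipole coupling. The relaxation time and the leading finite-radius error are obtained in closed form.

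---

*Introduction.* An accelerated detector can be excited by the Minkowski vacuum [1]. For circular motion the spectrum it registers is nonthermal [2], and this allows steady states that no heat bath produces.

Zhou, Hu, and Yu [3] used this fact to propose an entanglement signature of the circular Unruh effect. They considered two molecules at opposite ends of a diameter of an orbit of radius $R$, with transition frequency $\omega$ and transition dipoles $d$ along the rotation axis. When the angular frequency $\Omega$ exceeds $\omega$ and $v=R\Omega\ll1$, the pair becomes entangled whatever its initial state. Their leading-order concurrence and the corresponding relaxation time can be written as

$$
C_{\rm ax}=\frac{u_\uparrow}{2u_\uparrow+u_\downarrow},\qquad t_{\rm ax}=\frac{1}{2u_\uparrow+u_\downarrow},\qquad
u_{\uparrow,\downarrow}=\frac{d^2R^2}{15\pi}(\Omega\mp\omega)^3(2\Omega^2\pm\Omega\omega+2\omega^2). \tag{1}
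$$

We use $\hbar=c=\epsilon_0=k_B=1$. Since $u_\uparrow<u_\downarrow$, one has $C_{\rm ax}<1/3$. The process is also slow: for $\Omega\gg\omega$, $t_{\rm ax}\simeq5/(6v^2\Gamma)$, where $\Gamma=d^2\Omega^3/3\pi$.

To our knowledge, Eq. (1) is still the best initial-state-independent result for a rotating pair in free space. Other studies of circular motion treat transient entanglement or harvesting [4]. The stationary entanglement of uniformly accelerated, colocated detectors depends on a conserved singlet weight [5]. For a single rotating atom, an in-plane dipole is known to be excited at a rate independent of $R$ [6], and a cavity can invert the populations [7].

In this Letter we show that the steady-state concurrence of a rotating pair can approach unity, and that the pair gets there faster than in Eq. (1). Besides the in-plane excitation of Ref. [6], we use two ideas from reservoir engineering. The first is that correlated loss and gain can share an entangled dark state [8]. The second is that a frequency-selective bath can transfer population between the bright and dark states of a coupled pair [9], a transition that permanent dipoles make radiative [10]. What is new is that rigid rotation in empty space supplies both mechanisms and closes every dipole channel out of the entangled state.

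*Physical model.* The molecules move on $\mathbf x_{1,2}=\pm R\hat r(t)$, where $(\hat r,\hat\theta,\hat z)$ is the frame corotating with molecule 1. As in Refs. [3,6], they couple to the vacuum through

$$
H_I=-\sum_{\alpha=1}^2\mathbf D_\alpha\cdot\left[\mathbf E(t,\mathbf x_\alpha)+\dot{\mathbf x}_\alpha\times\mathbf B(t,\mathbf x_\alpha)\right]. \tag{2}
$$

All frequencies and dipole moments are laboratory-frame values. Let $\sigma^+=|1\rangle\langle0|$, $N=|1\rangle\langle1|$, $\sigma^x=\sigma^++\sigma^-$, and $\sigma^y=i(\sigma^+-\sigma^-)$. We take

$$
\begin{aligned}
\mathbf D_1&=d\,(\cos\chi\,\sigma_1^x\,\hat\theta+\sin\chi\,\sigma_1^y\,\hat r)+(\mu_0+\mu N_1)\,\hat z,\\
\mathbf D_2&=d\,(-\cos\chi\,\sigma_2^x\,\hat\theta+\sin\chi\,\sigma_2^y\,\hat r)-(\mu_0+\mu N_2)\,\hat z .
\end{aligned}\tag{3}
$$

Molecule 2 is thus molecule 1 turned by $\pi$ about the diameter. The angle $0\le\chi<\pi/4$ is the ellipticity of the transition, and $\mu$ is the change of the permanent dipole on excitation. We assume $|\mu|,|\mu_0|\lesssim d$, and write

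$$
C_0=\cos2\chi,\qquad s=\sin2\chi,\qquad a_\pm=(\cos\chi\pm\sin\chi)/\sqrt2 .
$$

We keep the full electrostatic interaction $(\mathbf D_1\cdot\mathbf D_2-3D_{1r}D_{2r})/32\pi R^3$ in the Hamiltonian of the pair:

$$
H_S=\omega_1N_1+\omega_2N_2-V(\cos^2\!\chi\,\sigma_1^x\sigma_2^x+2\sin^2\!\chi\,\sigma_1^y\sigma_2^y)-UN_1N_2. \tag{4}
$$

Here $V=d^2/32\pi R^3$ and $U=\mu^2/32\pi R^3$, and single-molecule shifts are absorbed in $\omega_{1,2}$. We choose

$$
\omega_{1,2}=\omega\pm sK,\qquad K=V(1+\sin^2\!\chi)/C_0 , \tag{5}
$$

so the molecules are identical when $\chi=0$.

In the basis $|10\rangle,|01\rangle$, the Hamiltonian is $\omega+K\begin{pmatrix}s&-C_0\\-C_0&-s\end{pmatrix}$. Its eigenstates are

$$
|\psi\rangle=a_-|10\rangle+a_+|01\rangle,\qquad |b\rangle=a_+|10\rangle-a_-|01\rangle,\qquad E_{\psi,b}=\omega\mp K. \tag{6}
$$

The concurrence [11] of $|\psi\rangle$ is $2a_+a_-=C_0$. The other two eigenstates are

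$$
|g\rangle=\cos\varphi|00\rangle+\sin\varphi|11\rangle,\qquad |e\rangle=\cos\varphi|11\rangle-\sin\varphi|00\rangle,\qquad E_{g,e}=\omega-\tfrac U2\mp\Lambda,
$$

where $\Lambda^2=(\omega-U/2)^2+V^2(1-3\sin^2\!\chi)^2$ and $\lambda\equiv\sin2\varphi=V(1-3\sin^2\!\chi)/\Lambda$.

We assume $\omega>U/2$ and $K+U/2\le\Lambda/2$, so that $E_g<E_\psi<E_b<E_e$. We also assume

$$
\Omega>\Delta\equiv E_b-E_g=\Lambda+K+U/2 . \tag{7}
$$

For $K,U\ll\omega$, this is the threshold $\Omega>\omega$ of Ref. [3].

We treat the field to second order in the coupling. The radiative widths are far below the level spacings, because $\Gamma/V=32v^3/3$. The secular master equation [12] therefore applies, and the populations $p_i$ of the four levels obey closed rate equations for any initial state. The rates are derived for finite $R$ in Sec. I of the Supplemental Material.

*Steady-state entanglement.* At dipole order the pair radiates through $\mathbf D=\mathbf D_1+\mathbf D_2$. The vectors $\mathbf e_{\pm1}=(\hat r\pm i\hat\theta)/\sqrt2$ and $\mathbf e_0=\hat z$ vary in time as $e^{-im\Omega t}$, so the rates are

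$$
W_{i\to f}=\frac1{3\pi}\sum_{m=-1}^{1}(E_i-E_f+m\Omega)_+^3\,\big|\langle f|\mathbf e_m^*\cdot\mathbf D|i\rangle\big|^2, \tag{8}
$$

where $(x)_+=\max(x,0)$. The three channels act differently.

- The $m=-1$ channel is closed. The in-plane dipole connects $\{g,e\}$ only with $\{\psi,b\}$, and all those gaps are at most $\Delta<\Omega$.
- The $m=0$ channel is unaffected by the rotation and can only lower the energy.
- The $m=1$ channel can also raise the energy, by emitting a photon of negative corotating energy. This is the circular Unruh excitation.

From Eq. (3), $\mathbf e_0^*\cdot\mathbf D=\mu(N_1-N_2)$ and $\mathbf e_1^*\cdot\mathbf D=-id\,L$, with

$$
L=a_+\sigma_1^-+a_-\sigma_1^+-a_-\sigma_2^--a_+\sigma_2^+ .
$$

Direct substitution gives

$$
\begin{gathered}
L|\psi\rangle=0,\qquad L|b\rangle=|00\rangle-|11\rangle,\\
L|00\rangle=-L|11\rangle=(N_1-N_2)|\psi\rangle=C_0|b\rangle-s|\psi\rangle .
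\end{gathered}\tag{9}
$$

The first identity is the key one. The operator $L$ generates both decay and Unruh excitation, and both vanish on $|\psi\rangle$ by interference. The axial dipole couples $|\psi\rangle$ only to the higher level $|b\rangle$, which it cannot excite. Hence no dipole transition leaves $|\psi\rangle$.

With $f\in\{g,e\}$ and $\gamma_{g,e}=d^2(1\mp\lambda)/3\pi$, the nonzero rates are

$$
\begin{aligned}
W_{f\to\psi}&=s^2\gamma_f(\Omega+E_f-E_\psi)^3, & W_{f\to b}&=C_0^2\gamma_f(\Omega+E_f-E_b)^3,\\
W_{b\to f}&=\gamma_f(\Omega+E_b-E_f)^3, & W_{b\to\psi}&\equiv\kappa=\frac{\mu^2C_0^2(2K)^3}{3\pi}.
\end{aligned}\tag{10}
$$

If $s\neq0$ or $\mu\neq0$, then $|\psi\rangle$ can be reached from every other level. At dipole order, therefore, **every initial state relaxes to the pure state $|\psi\rangle$, whose concurrence is $\cos2\chi$.**

At finite radius, higher multipoles let population escape from $|\psi\rangle$ at a total rate $\ell=O(v^2\Gamma)$. Equation (S5) gives $\ell$ in closed form, and for $\Delta\ll\Omega$ it reduces to

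$$
\ell\simeq\tfrac{48}{5}\,C_0^2\,v^2\Gamma . \tag{11}
$$

Let $\tau_i$ be the mean time to reach $|\psi\rangle$ from level $i$ under the rates (10). Let $t_{\rm re}$ and $\tau_{\min}$ be the largest and smallest of these three times. Section III of the Supplemental Material proves our main result. When $v^2\Gamma t_{\rm re}\ll1$, the steady state is unique, and for every initial state

$$
1-p_\psi(t)\le\frac{t_{\rm re}}{\tau_{\min}}\,e^{-(1-\eta)t/t_{\rm re}}+\frac{\ell\,t_{\rm re}}{1-\eta},
\qquad
C\ge C_0-\frac{2\ell\,t_{\rm re}}{1-\eta}. \tag{12}
$$

Here $C$ is the steady-state concurrence and $\eta=O(v^2\Gamma t_{\rm re})$.

This entanglement is produced by the rotation. At $\Omega=0$ the pair decays to $|g\rangle$, whose concurrence is only $|\lambda|=O(V/\omega)$. A heat bath cannot imitate it, since every Gibbs state of $H_S$ has $p_\psi\le p_g$, and hence $p_\psi\le1/2$.

As $C\to1$, the steady state violates the Clauser–Horne–Shimony–Holt inequality maximally. The axial steady state does not violate it at all. That state is a singlet of weight $C_{\rm ax}$ mixed with $|00\rangle$, and by the criterion of Ref. [13] a violation would need a weight above $1/\sqrt2$.

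*Relaxation time.* The mean times satisfy $\sum_jW_{i\to j}(\tau_i-\tau_j)=1$ for $i\ne\psi$, with $\tau_\psi=0$. Writing $r_f=W_{f\to b}+W_{f\to\psi}$, the solution is

$$
\tau_b=\frac{1+\sum_fW_{b\to f}/r_f}{\kappa+\sum_fW_{b\to f}W_{f\to\psi}/r_f},\qquad
\tau_f=\frac{1+W_{f\to b}\,\tau_b}{r_f}. \tag{13}
$$

For $\Delta\ll\Omega$, $s\ll1$, and $\kappa\ll\Gamma$, the three times nearly coincide, and

$$
t_{\rm re}\simeq\frac{3}{\kappa+2s^2\Gamma}. \tag{14}
$$

The two terms in the denominator give two ways to reach $C\to1$.

(i) *Elliptical dipoles, $\mu=0$.* This case works for arbitrarily small $V/\omega$, the regime described by Eq. (1). Equations (11), (12), and (14) give

$$
1-C\lesssim\frac{s^2}{2}+\frac{144\,v^2}{5s^2},\qquad \frac{t_{\rm ax}}{t_{\rm re}}\simeq\frac{5s^2}{9v^2}.
$$

For any fixed target concurrence below unity, the gain in speed is of order $v^{-2}$. The bound on $1-C$ is smallest at $s^2=\sqrt{288/5}\,v$, where

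$$
C\gtrsim1-7.6\,v,\qquad t_{\rm re}\simeq\frac{0.20}{v\Gamma}\simeq0.24\,v\,t_{\rm ax}. \tag{15}
$$

The same powers of $v$, with different constants, follow from Eqs. (13) and (S5) at any fixed $\Omega/\Delta>1$.

(ii) *Identical polar molecules, $\chi=0$.* Now the dipoles are linear, no detuning is needed, and $|\psi\rangle=(|10\rangle+|01\rangle)/\sqrt2$ is a Bell state. The Unruh effect pumps $g\to b$, and the permanent dipoles complete the transfer $b\to\psi$. At fixed $V/\Omega$, $\omega/\Omega$, and $\mu/d$, one has $C=1-O(v^2)$. For $\Delta\ll\Omega$,

$$
1-C\lesssim\frac{36}{5}\,v^2\,\frac{d^2}{\mu^2}\Big(\frac{\Omega}{V}\Big)^3,\qquad t_{\rm re}\simeq\frac{9\pi}{8\mu^2V^3}. \tag{16}
$$

This case needs closely spaced molecules. Since $t_{\rm re}/t_{\rm ax}\simeq\ell t_{\rm re}/8$, it is faster than the axial scheme whenever the error $\ell t_{\rm re}$ is small.

Pocklington and Clerk [14] proved that a pure maximally entangled steady state cannot attract other states if every jump operator is a sum of single-subsystem operators. Case (i) shows the slowdown that they predict, $t_{\rm re}\propto1/(1-C_0^2)$. Case (ii) lies outside their hypothesis, because the field resolves the splitting $2V$ and the relevant jump operator is $|\psi\rangle\langle b|$.

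*Experimental feasibility.* The table evaluates Eqs. (12), (13), and (S5) for $d=5$ D. The last two columns give Eq. (1) at the same $d$, $R$, $\Omega$, and $\omega$.

| | $R$ (nm) | $\Omega$ (s$^{-1}$) | $\omega/\Omega$ | $s$ | $\mu$ (D) | $C\gtrsim$ | $t_{\rm re}$ (s) | $C_{\rm ax}$ | $t_{\rm ax}$ (s) |
|---|---|---|---|---|---|---|---|---|---|
| A | 4.75 | $5\times10^{13}$ | 0.1 | 0.08 | 0 | 0.993 | 1.7 | 0.27 | $9.6\times10^{3}$ |
| B | 4.75 | $7.5\times10^{11}$ | 0.2 | 0.4 | 0 | 0.916 | $2.4\times10^{4}$ | 0.21 | $1.3\times10^{13}$ |
| C | 1.5 | $10^{13}$ | 0.3 | 0 | 2 | 0.999 | $1.4\times10^{4}$ | 0.15 | $2.9\times10^{8}$ |

Row A uses the radius proposed in Ref. [3] and a rotation rate of the order assumed there. The waiting time falls from hours to seconds. Row B instead keeps a waiting time of hours and lowers the rotation rate almost seventyfold. Its orbital speed, 3.6 km/s, equals the surface speed of a particle of radius 95 nm spinning at 6 GHz, which has been demonstrated [15].

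Imperfections are treated in Sec. IV of the Supplemental Material. Blackbody radiation adds an error of the order of the thermal photon number at the emitted frequencies, and the long relaxation time does not amplify it. Dephasing or nonradiative decay at a rate $\gamma'$ adds an error $O(\gamma't_{\rm re})$. In case (i), a 10% error in the detuning lowers $p_\psi$ by less than 1%.

These estimates have limits. The tabulated rotation rates exceed that of Ref. [15]. We prescribe the trajectories, use two-level molecules, and neglect the dielectric response of the support. An elliptical transition requires broken time-reversal symmetry in the molecular frame, which case (ii) does not. The parameters are illustrative, and we have not identified a particular molecular species.

*Summary.* Two molecules rotating in free space, with suitably oriented in-plane transition dipoles, are pumped by the circular Unruh effect into one entangled state from any initial condition. The concurrence, below $1/3$ in the axial geometry, becomes $1-O(v)$ for weakly coupled elliptical dipoles and $1-O(v^2)$ for identical polar molecules at fixed coupling. In both cases the relaxation is parametrically faster, and the steady state violates a Bell inequality.

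---

## Supplemental Material

### I. Transition rates at finite radius

Consider the emission of a photon of frequency $k$, direction $\mathbf n$, and polarization $\boldsymbol\epsilon$. Its magnetic polarization is $\mathbf n\times\boldsymbol\epsilon$, and

$$
\mathbf D\cdot[\dot{\mathbf x}\times(\mathbf n\times\boldsymbol\epsilon^*)]=\boldsymbol\epsilon^*\cdot[\dot{\mathbf x}(\mathbf n\cdot\mathbf D)-\mathbf D(\mathbf n\cdot\dot{\mathbf x})].
$$

Up to a phase, the matrix element of Eq. (2) for $i\to f$ is therefore $\sqrt{k/2(2\pi)^3}\;\boldsymbol\epsilon^*\cdot\mathbf J(t)\,e^{i(k+E_f-E_i)t}$, with

$$
\mathbf J(t)=\sum_\alpha\left[\mathbf D_\alpha^{fi}(1-\mathbf n\cdot\dot{\mathbf x}_\alpha)+\dot{\mathbf x}_\alpha(\mathbf n\cdot\mathbf D^{fi}_\alpha)\right]e^{-ik\mathbf n\cdot\mathbf x_\alpha}.
$$

Here $\mathbf D_\alpha^{fi}=\langle f|\mathbf D_\alpha|i\rangle$ rotates with the frame. Expanding $\mathbf J=\sum_m\mathbf J_me^{-im\Omega t}$ and summing over polarizations gives

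$$
\widetilde W_{i\to f}=\sum_{m:\,k_m>0}\frac{k_m^3}{2\pi}\left\langle|\mathbf n\times\mathbf J_m|^2\right\rangle_{\mathbf n},\qquad k_m=E_i-E_f+m\Omega, \tag{S1}
$$

where the brackets denote the angular average. Setting $R=0$ gives Eq. (8).

To expand in $R$, define $\mathbf P=\mathbf D_1^{fi}-\mathbf D_2^{fi}$, $\xi=kR\,\mathbf n\cdot\hat r$, and the linear map $\mathcal A\mathbf X=v[\hat\theta(\mathbf n\cdot\mathbf X)-\mathbf X(\mathbf n\cdot\hat\theta)]$. Then

$$
\mathbf J=(\cos\xi-i\mathcal A\sin\xi)\,\mathbf D^{fi}+(\mathcal A\cos\xi-i\sin\xi)\,\mathbf P . \tag{S2}
$$

The first term is even in both $R$ and $\mathbf n$, and the second is odd in both. They do not interfere in the angular average, so the rates contain only even powers of $R$.

The sum over $m$ causes no difficulty. The Fourier coefficients of $e^{\pm i\xi}$ are Bessel functions obeying $|J_l(x)|\le(x/2)^{|l|}/|l|!$. The other factors carry harmonics of order at most two, and $k_m<(m+2)\Omega$. For $m\ge2$, the $m$th term of Eq. (S1) is thus bounded by $\Gamma(ev/2)^{2m-4}$ times a polynomial in $m$. The series can be expanded term by term at small $v$, and

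$$
\widetilde W_{i\to f}=W_{i\to f}+O(v^2\Gamma). \tag{S3}
$$

### II. Escape from the dark state

For transitions out of $|\psi\rangle$, the dipole amplitude vanishes in every open harmonic. The first term of Eq. (S2) then contributes only $O(v^4\Gamma)$. To leading order, the second term is $RM\mathbf n$, with

$$
M=-ik\,\mathbf P\hat r^{T}+\Omega\,(\hat\theta\mathbf P^{T}-\mathbf P\hat\theta^{T}).
$$

Let $M_s$ and $M_a$ be the symmetric traceless and antisymmetric parts of $M$. In the Frobenius norm,

$$
\langle|\mathbf n\times M\mathbf n|^2\rangle_{\mathbf n}=\tfrac15\|M_s\|^2+\tfrac13\|M_a\|^2 .
$$

Put $P_+=(P_r-iP_\theta)/\sqrt2$, $Q=\hat\theta\hat r^T-\hat r\hat\theta^T$, and $I_\perp=\hat r\hat r^T+\hat\theta\hat\theta^T$. The harmonics of $M$ with $m\ge0$ are

$$
\begin{aligned}
M_2&=-ikP_+\,\mathbf e_1\mathbf e_1^T/\sqrt2,\\
M_1&=-iP_z\left[(k-\Omega)\,\hat z\mathbf e_1^T+\Omega\,\mathbf e_1\hat z^T\right]/\sqrt2,\\
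M_0&=-\tfrac{i}{2}kP_rI_\perp+\left(\Omega P_r-\tfrac i2kP_\theta\right)Q .
\end{aligned}
$$

Each open harmonic contributes a rate $R^2k^3F_m/2\pi$, where

$$
F_2=\frac{k^2|P_+|^2}{10},\quad
F_1=\frac{3k^2+5(k-2\Omega)^2}{60}|P_z|^2,\quad
F_0=\frac{k^2|P_r|^2}{30}+\frac{|2\Omega P_r-ikP_\theta|^2}{6}. \tag{S4}
$$

As a check, consider the axial geometry. The transitions to and from the singlet have $|P_z|^2=2d^2$ and $k=\Omega\mp\omega$, so $F_1$ gives the rates $u_{\uparrow,\downarrow}$ of Eq. (1). The state $|11\rangle$ decays quickly to $|00\rangle$ through the symmetric state. The singlet population therefore obeys $\dot p=u_\uparrow(1-p)-(u_\uparrow+u_\downarrow)p$. This gives $t_{\rm ax}$ and reproduces exactly the concurrence formula of Ref. [3].

For the dipoles of Eq. (3), the operator $(\mathbf D_1-\mathbf D_2)_z=2\mu_0+\mu(N_1+N_2)$ has $|\psi\rangle$ as an eigenstate and causes no transition. The in-plane components give

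$$
(\mathbf D_1-\mathbf D_2)_\perp|\psi\rangle=\sqrt2\,d\,(\cos^2\!\chi\,\hat\theta+i\sin^2\!\chi\,\hat r)\,(|00\rangle+|11\rangle).
$$

The squared overlaps of $|00\rangle+|11\rangle$ with $|g\rangle$ and $|e\rangle$ are $1+\lambda$ and $1-\lambda$, so $|P_+|^2=d^2C_0^2(1\pm\lambda)$.

Let $k_g=E_\psi-E_g$ and $k_e=E_e-E_\psi$, both of which lie in $(0,\Omega)$. The open channels are $m=0,2$ for $\psi\to g$ and $m=2$ for $\psi\to e$. Adding them gives

$$
\begin{aligned}
\ell=\frac{d^2R^2}{60\pi}\Big\{&3C_0^2\left[(1+\lambda)(2\Omega+k_g)^5+(1-\lambda)(2\Omega-k_e)^5\right]\\
&+2(1+\lambda)k_g^3\left[k_g^2\sin^4\!\chi+5(2\Omega\sin^2\!\chi-k_g\cos^2\!\chi)^2\right]\Big\}+O(v^4\Gamma).
\end{aligned}\tag{S5}
$$

For $k_g,k_e\ll\Omega$, this reduces to Eq. (11).

### III. Steady state and relaxation

We prove Eq. (12) for the full rates $\widetilde W$. By Eq. (S3) and the equations defining the $\tau_i$,

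$$
\sum_j\widetilde W_{i\to j}(\tau_i-\tau_j)\ge1-\eta\quad(i\ne\psi),\qquad \eta=O(v^2\Gamma t_{\rm re}). \tag{S6}
$$

*Approach to $|\psi\rangle$.* First delete all transitions out of $|\psi\rangle$. Let $q_i(t)$ be the resulting populations of $g,b,e$, and set $S=\sum_iq_i$ and $\Phi=\sum_i\tau_iq_i$. Equation (S6) gives $\dot\Phi\le-(1-\eta)S$, while $\tau_{\min}S\le\Phi\le t_{\rm re}S$. For any initial populations it follows that

$$
S(t)\le\frac{t_{\rm re}}{\tau_{\min}}e^{-(1-\eta)t/t_{\rm re}},\qquad\int_0^\infty S\,dt\le\frac{t_{\rm re}}{1-\eta}. \tag{S7}
$$

Now restore the deleted transitions. They act as source terms in the equations for $g,b,e$, so

$$
1-p_\psi(t)=S(t)+\sum_j\int_0^t p_\psi(t')\,\widetilde W_{\psi\to j}\,S_j(t-t')\,dt',
$$

where $S_j$ is $S$ for a start in level $j$. Using $p_\psi\le1$, $\sum_j\widetilde W_{\psi\to j}=\ell$, and Eq. (S7) gives the first inequality of Eq. (12).

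*Uniqueness.* Every stationary state has $1-p_\psi\le\ell t_{\rm re}/(1-\eta)<1/2$. Suppose there were two. The positive and negative parts of their difference would each be stationary, because the evolution is positive and trace preserving. After normalization, they would be two states with orthogonal supports, both having $p_\psi>1/2$, which is impossible.

The stationary state is therefore unique, and a unique stationary state of a finite-dimensional Lindblad equation attracts all initial states [16]. It is diagonal in the energy basis, since the secular equation preserves diagonal states.

*Concurrence.* In the product basis, this state has nonzero entries only on the diagonal and antidiagonal. Wootters' formula [11] then gives

$$
\begin{aligned}
C&\ge2|\rho_{10,01}|-2\sqrt{\rho_{00,00}\,\rho_{11,11}}\\
&\ge C_0(p_\psi-p_b)-(p_g+p_e)\;\ge\; C_0-2(1-p_\psi).
\end{aligned}
$$

This proves the second inequality of Eq. (12).

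### IV. Thermal radiation and other imperfections

*Thermal radiation.* Let $\bar n(k)$ be the blackbody occupation number. Each emission term in Eq. (S1) is multiplied by $1+\bar n(k_m)$, and harmonics with $k_m<0$ contribute absorption with weight $\bar n(|k_m|)$. At dipole order, the new escape rate is

$$
\ell_{\rm th}=\kappa\,\bar n(2K)+\sum_fW_{f\to\psi}\,\bar n(\Omega+E_f-E_\psi).
$$

Each term is an incoming rate multiplied by an occupation number. Let $\bar n_*$ be the occupation at the lowest dipole emission frequency, and fix $\Omega/\Delta>1$. Equation (13) then gives $\ell_{\rm th}t_{\rm re}=O(\bar n_*)$.

The bound (S6) also survives. Extra rates into $|\psi\rangle$ only strengthen it. Extra rates among $g,b,e$ are $O(\bar n_*\Gamma)$, and they multiply $\tau_f-\tau_b=(1-W_{f\to\psi}\tau_b)/r_f=O(1/\Gamma)$. Thus $\eta$ grows only by $O(\bar n_*)$.

*Dephasing and nonradiative decay.* A process that adds rates of at most $\gamma'$ changes both $\eta$ and $\ell t_{\rm re}$ by $O(\gamma't_{\rm re})$.

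*Detuning.* An error $\delta'$ in $\delta=\omega_1-\omega_2$ rotates $|\psi\rangle$ toward $|b\rangle$ by the small angle $C_0\delta'/4K$, by Eq. (9). This adds $(C_0\delta'/4K)^2\sum_fW_{b\to f}$ to $\ell$. In case (i), with $\Delta\ll\Omega$ and $s\ll1$, the added error in $p_\psi$ is $\tfrac34(\delta'/\delta)^2$. Case (ii) requires $\delta'\ll V/\sqrt{\Gamma t_{\rm re}}$.

*Retardation.* Retardation and magnetic terms correct the interaction in Eq. (4) by a relative amount $O(v^2)$. They rotate $|\psi\rangle$ by $O(v^2)$, which changes $\ell$ by $O(v^4\Gamma)$ and the concurrence of $|\psi\rangle$ by $O(sv^2+v^4)$. Neither change affects Eq. (15).

For $\chi=0$, these terms cannot rotate $|\psi\rangle$ at all. Exchange of the molecules combined with spatial inversion is a symmetry of the full Hamiltonian. Reflection in the orbital plane leaves the axial and in-plane fields in Eq. (2) uncorrelated, so the induced interaction also commutes with $(-1)^{N_1+N_2}$. The Bell state $|\psi\rangle$ is the only state that is even under exchange and odd under this parity.
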